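\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\fS}{\mathbf{S}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nb}{\mathcal{N}_{\mathrm b}}
\newcommand{\IF}{\mathcal I}
\newcommand{\Spts}{\mathcal S_{\mathrm{pts}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Conservation laws and biaxial point defects]{Conservation laws and the absence of point defects in biaxial Landau--de Gennes models}
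\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fu, Wang, Wang and Zhang that, in
three dimensions, local minimizers of the Dirichlet energy with values in the
biaxial vacuum manifold have no interior singularities. On the link of a
tangent cone, the conserved current associated with rotations has a
potential, and so does its component along the null eigenvector. A
combination of these two potentials destabilizes the cone. Its index is found
by integration by parts, and its norm is bounded by the Poincar\'e inequality.
Beyond the classical blow-up theorem, the proof uses only vector calculus on
the round two-sphere.
\end{abstract}

\maketitle

\section{Setting and statement}

\subsection{Introduction}

In the Landau--de Gennes theory, the state of a nematic liquid crystal is a
map $\Q$ into the space $\Sph_0$ of symmetric traceless $3\times3$ matrices,
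which carries the Frobenius norm $|\Q|_F^2=\tr(\Q^2)$. As the elastic constant
tends to zero, minimizers of bounded energy converge to minimizing harmonic
maps into the vacuum manifold, the set where the bulk potential is least. For
the quartic potential this limit was studied by Majumdar--Zarnescu
\cite{MZ10}. The vacuum manifold is then uniaxial, and the limit can have
point defects. Wang--Zhang \cite{WZ24} treated a sextic potential whose vacuum
manifold is the biaxial orbit
\[
 \Nb:=\{r_*\RR\diag(1,-1,0)\RR^{\T}:\RR\in\mathrm{SO}(3)\},
 \quad r_*>0.
\]

Let $\Omega\subset\R^3$ be a bounded domain, and consider the energy
\begin{equation}\label{eq:energy}
 E(\Q;U):=\frac12\int_U|\nabla\Q|_F^2\,\ud x.
\end{equation}
We call $\Q_0\in H^1_{\mathrm{loc}}(\Omega;\Nb)$ a local minimizer if
$E(\Q_0;B)\leq E(\Q;B)$ whenever $B\subset\!\subset\Omega$ is a ball and
$\Q\in H^1(B;\Nb)$ has the same trace as $\Q_0$ on $\partial B$. The
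point-defect set $\Spts$ consists of the points of $\Omega$ that have no
neighborhood on which $\Q_0$ is continuous. We give a new proof of the
following result of Fu--Wang--Wang--Zhang \cite[Theorem~1.1]{FWWZ26}.

\begin{thm}[Interior regularity]\label{thm:main}
Every local minimizer $\Q_0\in H^1_{\mathrm{loc}}(\Omega;\Nb)$ of
\eqref{eq:energy} is smooth in $\Omega$. In particular, $\Spts=\emptyset$.
\end{thm}

The proof in \cite{FWWZ26} regards the link of a tangent cone as a branched
minimal sphere in a Berger sphere. Its test field is built from the unit
normal, which must first be extended across the branch points. The index is
then estimated by means of the Abresch--Rosenberg differential, the
compatibility equations for surfaces in Berger spheres, and the Gauss--Bonnet
formula for an auxiliary metric with conical points. We use a different test
field, which is smooth by construction and requires none of these tools. We
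need neither the conformality of the link nor a lower bound for its energy.

\begin{rem}
Excluding tangent cones through their second variation and Hardy's inequality
is the method of Schoen--Uhlenbeck \cite{SU84} for round spheres; see also
Lin--Wang \cite{LW06}. We share this reduction with \cite{FWWZ26}.
Lemma~\ref{lem:density} below is the frame form of the Berger metric
identified there, and the conservation law $\dv\omega_3=0$ expresses the Hopf
symmetry that is also central to that paper.

Noether currents and their potentials are classical tools for harmonic maps
from surfaces into homogeneous spaces; see H\'elein \cite{Hel91,Hel02}. For
round spheres, Li \cite{Li26} combines cone stability with the Poincar\'e
inequality, using conformal fields of the target corrected by Killing fields.
For compact Lie groups with bi-invariant metrics, Krantz \cite{Kra26a,Kra26b}
destabilizes cones by Lie-algebra-valued fields obtained from holomorphic
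bundles. These results do not cover the metric of $\Nb$. The new step here is
to take the potentials of the conserved currents as the test field.
\end{rem}

\subsection{Proof strategy}

A point defect gives a minimizing cone with a smooth nonconstant link
$\phi:\Sph^2\to\Nb$. We vary $\phi$ by rotating its eigenframe with an angular
velocity $V:\Sph^2\to\R^3$. The first variation says that an $\R^3$-valued
one-form $J$ is divergence free. The second variation is a quadratic form
$\IF_\phi$, and minimality of the cone implies
\[
 \IF_\phi(V)+\int_{\Sph^2}|V|^2\,\ud A\geq0.
\]
Since $\Sph^2$ is simply connected, $*J=\ud F$ for some $F:\Sph^2\to\R^3$. Let
$\n$ be a unit null eigenvector of $\phi$. The form $\n\cdot\ud F$ turns out
to be exact as well, say equal to $\ud h$. We normalize $F$ and $h$ to have
mean zero and take
\[
 W:=F-h\n.
\]
Then $\n\cdot\ud W=0$, which removes the anisotropic gradient term from
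$\IF_\phi(W)$. A direct computation gives the contradiction
\[
 \IF_\phi(W)+\int_{\Sph^2}|W|^2\,\ud A
 \leq-3\int_{\Sph^2}|\ud\n|^2\,\ud A<0.
\]

\subsection{Organization of this paper}

Section~\ref{sec:frame} expresses the energy and its variations in an
eigenframe. Section~\ref{sec:cones} applies these formulas to tangent cones.
The field $W$ is constructed and estimated in Section~\ref{sec:instability},
and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:contradiction}.

\subsection{Notation and conventions}

\begin{itemize}
\item The symbols $\cdot$ and $\times$ are the Euclidean products in $\R^3$.
The sphere $\Sph^2$ always carries the unit round metric, with area form
$\ud A$.

\item For a one-form $\alpha$ and a local orthonormal frame $(e_\mu)$ of the
source, we write $\alpha_\mu:=\alpha(e_\mu)$ and
$\partial_\mu f:=\ud f(e_\mu)$. We set
$\langle\alpha,\beta\rangle:=\sum_\mu\alpha_\mu\cdot\beta_\mu$ and
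$|\alpha|^2:=\langle\alpha,\alpha\rangle$. If one of the two forms is real
valued, the dot is multiplication by a scalar.

\item On $\Sph^2$ the frame $(e_1,e_2)$ is positively oriented, and the Hodge
star is given by $(*\alpha)_1=-\alpha_2$, $(*\alpha)_2=\alpha_1$. We write
$\Delta=\dv\ud$ and use
\begin{equation}\label{eq:star}
 \ud(*\alpha)=(\dv\alpha)\,\ud A,
 \quad
 \dv(*\alpha)\,\ud A=-\ud\alpha.
\end{equation}

\item The first nonzero eigenvalue of $-\Delta$ on $\Sph^2$ is $2$. Hence every
smooth scalar or vector function $f$ with mean zero satisfies
\begin{equation}\label{eq:poincare}
 2\int_{\Sph^2}|f|^2\,\ud A\leq\int_{\Sph^2}|\ud f|^2\,\ud A.
\end{equation}
\end{itemize}

\section{The Frobenius energy in an eigenframe}\label{sec:frame}

In this section $\M$ is either $\Sph^2$ or $\R^3\backslash\{0\}$, and
$\Q:\M\to\Nb$ is smooth.

\subsection{The energy density}

The eigenvalues of $\Q$ are simple and $\M$ is simply connected. Therefore
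there is a smooth, positively oriented orthonormal frame $(\n_1,\n_2,\n_3)$ of
$\R^3$, defined on all of $\M$, with
\[
 \Q=r_*(\n_1\otimes\n_1-\n_2\otimes\n_2).
\]
We abbreviate $\n:=\n_3$. For each cyclic permutation $(i,j,k)$ of $(1,2,3)$,
define the real one-form $\omega_i:=\n_k\cdot\ud\n_j$. Then
\begin{equation}\label{eq:frame}
 \ud\n_1=\omega_3\n_2-\omega_2\n_3,\quad
 \ud\n_2=\omega_1\n_3-\omega_3\n_1,\quad
 \ud\n_3=\omega_2\n_1-\omega_1\n_2.
\end{equation}

\begin{lem}\label{lem:density}
The normalized energy density $e(\Q):=|\ud\Q|_F^2/(4r_*^2)$ is
\begin{equation}\label{eq:density}
 e(\Q)=\frac12\bigl(|\omega_1|^2+|\omega_2|^2+4|\omega_3|^2\bigr)
      =\frac12|\ud\n|^2+2|\omega_3|^2.
\end{equation}
\end{lem}

\begin{proof}
The matrices $\fS_{ij}:=\n_i\otimes\n_j+\n_j\otimes\n_i$, $i<j$, are mutually
orthogonal and have squared norm $2$. By \eqref{eq:frame},
$\ud\Q=r_*(2\omega_3\fS_{12}-\omega_2\fS_{13}-\omega_1\fS_{23})$ and
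$|\ud\n|^2=|\omega_1|^2+|\omega_2|^2$.
\end{proof}

\subsection{First and second variation}

Define the current of $\Q$ by
\begin{equation}\label{eq:current}
 J:=\omega_1\n_1+\omega_2\n_2+4\omega_3\n_3=\n\times\ud\n+4\omega_3\n.
\end{equation}
Given a smooth map $V:\M\to\R^3$, let $\RR_t(x)\in\mathrm{SO}(3)$ be the
exponential of the skew-symmetric map $y\mapsto tV(x)\times y$. Put
$\Q_t:=\RR_t\Q\RR_t^{\T}$. This map takes values in $\Nb$ and equals $\Q$
wherever $V=0$.

\begin{lem}\label{lem:variation}
At every point of $\M$,
\begin{align}
 \partial_te(\Q_t)\big|_{t=0}&=\langle J,\ud V\rangle,
 \label{eq:first}\\
 \partial_t^2e(\Q_t)\big|_{t=0}
 &=|\ud V|^2+3|\n\cdot\ud V|^2+V\cdot\sum_\mu J_\mu\times\partial_\mu V.
 \label{eq:second}
\end{align}
\end{lem}

\begin{proof}
We use the eigenframe $(\RR_t\n_i)$ of $\Q_t$ and suppress $t$ in the
notation, so that $\partial_t\n_i=V\times\n_i$. For cyclic $(i,j,k)$,
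\[
 \partial_t\omega_i
 =(V\times\n_k)\cdot\ud\n_j+\n_k\cdot(V\times\ud\n_j)
  +\n_k\cdot(\ud V\times\n_j).
\]
The first two terms cancel. Thus
\[
 \partial_t\omega_i=\n_i\cdot\ud V,
 \quad
 \partial_t^2\omega_i=(V\times\n_i)\cdot\ud V=V\cdot(\n_i\times\ud V).
\]
Differentiating the first expression in \eqref{eq:density} once and twice
gives \eqref{eq:first} and \eqref{eq:second}.
\end{proof}

For a smooth map $\phi:\Sph^2\to\Nb$ with null eigenvector $\n$ and current
$J$, we accordingly define the index form
\begin{equation}\label{eq:index}
 \IF_\phi(V):=\int_{\Sph^2}\Bigl(|\ud V|^2+3|\n\cdot\ud V|^2
   +V\cdot\sum_\mu J_\mu\times\partial_\mu V\Bigr)\ud A,
 \quad V\in C^\infty(\Sph^2;\R^3).
\end{equation}

\section{Tangent cones and the shifted stability inequality}\label{sec:cones}

The only result we take from regularity theory is the following theorem of
Schoen--Uhlenbeck \cite{SU82}; see also \cite[Chapters~2 and~3]{Sim96}. It
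holds for every compact target.

\begin{thm}[Schoen--Uhlenbeck]\label{thm:SU}
Let $\mathcal N$ be a smooth compact submanifold, without boundary, of a
Euclidean space, and let $u\in H^1_{\mathrm{loc}}(\Omega;\mathcal N)$ be a
local minimizer of the Dirichlet energy on $\Omega\subset\R^3$. If $u$ is not
smooth in $\Omega$, then there is a smooth nonconstant map
$\phi:\Sph^2\to\mathcal N$ such that $x\mapsto\phi(x/|x|)$ is a local
minimizer on $\R^3$.
\end{thm}

The map $\phi(x/|x|)$ is a tangent cone of $u$ at a singular point, and $\phi$
is its link. The next lemma records what minimality of the cone says about
the link.

\begin{lem}\label{lem:stability}
Let $\phi:\Sph^2\to\Nb$ be smooth, and suppose that $\Q(x):=\phi(x/|x|)$ is a
local minimizer on $\R^3$. Then the current of $\phi$ satisfies $\dv J=0$, and
\begin{equation}\label{eq:stability}
 \IF_\phi(V)+\int_{\Sph^2}|V|^2\,\ud A\geq0
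 \quad\text{for all }V\in C^\infty(\Sph^2;\R^3).
\end{equation}
\end{lem}

\begin{proof}
Let $\eta\in C_c^\infty(0,\infty)$. We apply Lemma~\ref{lem:variation} to $\Q$
on $\R^3\backslash\{0\}$ with the field $\eta(|x|)V(x/|x|)$ and integrate in
polar coordinates. The eigenframe of $\Q$ is constant on rays, so the current
has no radial component. The first variation vanishes, that is,
\[
 \int_0^\infty\eta\,\ud r\int_{\Sph^2}\langle J,\ud V\rangle\,\ud A=0.
\]
As $\eta$ and $V$ are arbitrary, $\dv J=0$. The second variation is
nonnegative, that is,
\begin{equation}\label{eq:separation}
 \IF_\phi(V)\int_0^\infty\eta^2\,\ud r
 +\int_0^\infty r^2|\eta'|^2\,\ud r
  \int_{\Sph^2}\bigl(|V|^2+3(\n\cdot V)^2\bigr)\ud A\geq0.
\end{equation}
Take $\eta(r)=r^{-1/2}\chi(\delta\log r)$, where
$0\neq\chi\in C_c^\infty(\R)$ and $\delta>0$. Then
\[
 \frac{\int_0^\infty r^2|\eta'|^2\,\ud r}{\int_0^\infty\eta^2\,\ud r}
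 =\frac{\int_\R(\delta\chi'-\chi/2)^2\,\ud s}{\int_\R\chi^2\,\ud s}
 \to\frac14
 \quad\text{as }\delta\to0.
\]
Since $|V|^2+3(\n\cdot V)^2\leq4|V|^2$, inequality \eqref{eq:stability}
follows from \eqref{eq:separation}.
\end{proof}

\section{Quantitative instability of harmonic two-spheres}
\label{sec:instability}

Throughout this section, $\phi:\Sph^2\to\Nb$ is a smooth map with $\dv J=0$.
By \eqref{eq:first}, this is the harmonic map equation. We show that
\eqref{eq:stability} fails unless $\phi$ is constant.

\begin{prop}[Quantitative instability]\label{prop:instability}
If $\phi$ is nonconstant, then there is $W\in C^\infty(\Sph^2;\R^3)$ with
\[
 \IF_\phi(W)+\int_{\Sph^2}|W|^2\,\ud A
 \leq-3\int_{\Sph^2}|\ud\n|^2\,\ud A<0.
\]
\end{prop}

\subsection{The potentials and the test field}

By \eqref{eq:current}, $\n\cdot J=4\omega_3$ and $\langle\ud\n,J\rangle=0$.
Hence there is a second conservation law,
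\[
 4\dv\omega_3=\langle\ud\n,J\rangle+\n\cdot\dv J=0.
\]
By \eqref{eq:star}, the forms $*J$ and $*\omega_3$ are closed, and so they are
exact on $\Sph^2$. Let $F:\Sph^2\to\R^3$ and $h:\Sph^2\to\R$ be the smooth
functions with mean zero such that
\[
 \ud F=*J,\quad\ud h=4\,{*\omega_3}.
\]
Define
\[
 W:=F-h\n,\quad P:=\n\times{*\ud\n}.
\]
The one-form $P$ satisfies $\n\cdot P=0$ and $|P|=|\ud\n|$, and
\eqref{eq:current} gives
\begin{equation}\label{eq:dW}
 \ud F=P+\n\,\ud h,\quad
 \ud W=P-h\,\ud\n,\quad
 \n\cdot\ud W=0.
\end{equation}

\begin{lem}\label{lem:norm}
The field $W$ satisfies
\[
 \int_{\Sph^2}|W|^2\,\ud A
 \leq\int_{\Sph^2}\bigl(|\ud\n|^2+2|\ud h|^2\bigr)\ud A.
\]
\end{lem}

\begin{proof}
We have $|W|^2\leq2|F|^2+2h^2$ and $|\ud F|^2=|\ud\n|^2+|\ud h|^2$. Apply
\eqref{eq:poincare} to $F$ and to $h$.
\end{proof}

\subsection{Evaluation of the index}

Define the function $\kappa$ by $\omega_1\wedge\omega_2=\kappa\,\ud A$. It is
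the Jacobian of $\n:\Sph^2\to\Sph^2$, since \eqref{eq:frame} gives
\begin{equation}\label{eq:jacobian}
 \partial_1\n\times\partial_2\n=\kappa\n.
\end{equation}

\begin{lem}\label{lem:identities}
On $\Sph^2$,
\begin{equation}\label{eq:identities}
 \Delta h=4\kappa,\quad
 \dv P=-2\kappa\n,\quad
 \langle P,\ud\n\rangle=2\kappa.
\end{equation}
\end{lem}

\begin{proof}
Differentiating $\omega_3=\n_2\cdot\ud\n_1$ and using \eqref{eq:frame}, we get
$\ud\omega_3=-\omega_1\wedge\omega_2=-\kappa\,\ud A$. By \eqref{eq:jacobian},
$\ud(\n\times\ud\n)=2\kappa\n\,\ud A$. The first two identities now follow
from \eqref{eq:star}. For the third,
\[
 \langle P,\ud\n\rangle
 =-(\n\times\partial_2\n)\cdot\partial_1\n
  +(\n\times\partial_1\n)\cdot\partial_2\n=2\kappa.\qedhere
\]
\end{proof}

These identities determine the index of $W$ exactly.

\begin{lem}\label{lem:index}
The field $W$ satisfies
\[
 \IF_\phi(W)=-\int_{\Sph^2}\bigl(4|\ud\n|^2+2|\ud h|^2\bigr)\ud A.
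\]
\end{lem}

\begin{proof}
We write $\sum_\mu J_\mu\times\partial_\mu W$ as a divergence and then
integrate by parts.

\smallskip\noindent\emph{Step 1: the divergence form.}
The definitions of $F$ and $h$ give
\[
 \partial_2F=J_1=\n\times\partial_1\n+(\partial_2h)\n,
 \quad
 -\partial_1F=J_2=\n\times\partial_2\n-(\partial_1h)\n.
\]
We have $(\n\times\partial_1\n)\times(\n\times\partial_2\n)=\kappa\n$ and
$(\n\times\partial_\mu\n)\times\n=\partial_\mu\n$. It follows that
$J_1\times J_2=\kappa\n-\langle\ud h,\ud\n\rangle$, and therefore
\[
 \sum_\mu J_\mu\times\partial_\mu F
 =-2J_1\times J_2
 =2\langle\ud h,\ud\n\rangle-2\kappa\n
 =\dv(2\n\,\ud h+5P).
\]
The last equality holds because, by \eqref{eq:identities},
$\dv(\n\,\ud h)=\langle\ud h,\ud\n\rangle+4\kappa\n$ and $\dv P=-2\kappa\n$.
Next, $\dv J=0$ and $J\times\n=\ud\n$ give
\[
 \sum_\mu J_\mu\times\partial_\mu(h\n)=\dv(J\times h\n)=\dv(h\,\ud\n).
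\]
Subtracting and using $\ud W=P-h\,\ud\n$, we obtain
\begin{equation}\label{eq:divergence}
 \sum_\mu J_\mu\times\partial_\mu W=\dv(\ud W+4P+2\n\,\ud h).
\end{equation}

\smallskip\noindent\emph{Step 2: integration by parts.}
Insert \eqref{eq:divergence} into \eqref{eq:index}. Since $\n\cdot\ud W=0$,
\[
 \IF_\phi(W)
 =\int_{\Sph^2}\bigl(|\ud W|^2
    -\langle\ud W,\ud W+4P+2\n\,\ud h\rangle\bigr)\ud A
 =-4\int_{\Sph^2}\langle\ud W,P\rangle\,\ud A.
\]
By \eqref{eq:dW} and \eqref{eq:identities},
\[
 \langle\ud W,P\rangle=|\ud\n|^2-2h\kappa=|\ud\n|^2-\frac12h\Delta h.
\]
The lemma follows from
$-\int_{\Sph^2}h\Delta h\,\ud A=\int_{\Sph^2}|\ud h|^2\,\ud A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:instability}]
Adding Lemmas~\ref{lem:norm} and~\ref{lem:index} gives the first inequality.
For the second, suppose that $\ud\n\equiv0$. Then $\kappa=0$ by
\eqref{eq:jacobian}, so $h$ is harmonic on $\Sph^2$ by \eqref{eq:identities}
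and hence constant. Thus $\omega_3=0$, and \eqref{eq:density} shows that $\phi$
is constant, contrary to the assumption.
\end{proof}

\section{Contradiction to cone stability}\label{sec:contradiction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $\Nb$ is an orbit of the compact group $\mathrm{SO}(3)$, so it is a
smooth compact submanifold of $\Sph_0$ without boundary. Suppose that $\Q_0$
is not smooth in $\Omega$. Theorem~\ref{thm:SU} provides a smooth nonconstant
map $\phi:\Sph^2\to\Nb$ whose cone is a local minimizer. By
Lemma~\ref{lem:stability}, its current is divergence free and
\eqref{eq:stability} holds for every $V$. The field $W$ of
Proposition~\ref{prop:instability} violates \eqref{eq:stability}. Hence $\Q_0$
is smooth in $\Omega$, and $\Spts=\emptyset$.
\end{proof}

\end{document}
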